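\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bN}{\mathbf N}
\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\sT}{\mathsf T}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sK}{\mathsf K}
\newcommand{\sW}{\mathsf W}
\newcommand{\Car}{\mathsf C_\theta}
\newcommand{\hG}{\widehat G}
\newcommand{\ol}{\overline}
\newcommand{\kz}{/\!\!/}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Perf}{Perf}
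\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cone}{cone}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{warning}[theorem]{Warning}
\newtheorem{maintheorem}{Theorem}

\title{A categorical Hikita theorem via arc spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a categorical form of the Hikita--Nakajima conjecture for an arbitrary reductive gauge group and an arbitrary representation, assuming only that the Higgs branch is a free quotient. The Cartan subquotient of the monoidal category of coherent sheaves on the Braverman--Finkelberg--Nakajima space is a derived thickening of the category of equivariant coherent sheaves on the Higgs branch, and has the same homotopy $K$-theory. The proof rests on a second result, valid for every gauge theory of cotangent type: the thick ideals of this monoidal category are classified by arcs on the Higgs stack.
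\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In this paper, we show that the Higgs branch of a gauge theory can be read off from the monoidal category whose Grothendieck ring is the quantized Coulomb branch. This lifts the Hikita--Nakajima conjecture from rings to categories. The lifted statement does not require the theory to come from a quiver.

\subsection{Higgs branches and their arcs}

Fix a connected complex reductive group $G$, a finite-dimensional representation $\bN$, and a character $\theta$ of $G$. Let $\bM=\bN\oplus\bN^*$, and let $\mu\colon\bM\to\mathfrak g^*$ be the moment map. A \emph{semi-invariant} of weight $m>0$ is a polynomial $s$ on $\bM$ with $s(gx)=\theta(g)^ms(x)$. A point is \emph{semistable} if some semi-invariant does not vanish there.

We call the theory \emph{free} if $G$ acts freely on $\mu^{-1}(0)^{\mathrm{ss}}$. Its Higgs branch
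$$
X=\mu^{-1}(0)^{\mathrm{ss}}/G
$$
is then a smooth symplectic variety. Nakajima quiver varieties and smooth hypertoric varieties arise in this way; another example is given in Section~\ref{sec:examples}.

Put $\cO=\C[[t]]$ and $\cK=\C((t))$. The scheme of \emph{arcs} is
$$
\sJ=\{x\in\bM_\cO\mid \mu(x)=0\},\qquad \bM_\cO=\bN_\cO\oplus\bN^*_\cO\,dt .
$$
Let $\mathsf F\subset GL(\bN)$ be a torus which commutes with $G$ and contains the scalars. Set $\sT=\mathsf F\times\C^\times_q$, where $\C^\times_q$ rotates $t$. Because of the factor $dt$, the group $\C^\times_q$ acts on $\bM$ and on $X$ by scaling $\bN^*$. Loop rotation and the symplectic form therefore have the same weight, as in the Calabi--Yau specialization of \cite{DKK}. A representation $V$ of $G\times\sT$ defines a $\sT$-equivariant tautological bundle $\cV$ on $X$.

\subsection{Coulomb branches and Cartan subquotients}

Let $\cR$ be the space of triples of Braverman, Finkelberg and Nakajima \cite{BFN}. It parametrizes points $g$ of the affine Grassmannian $\Gr$ together with a vector in $\bN_\cO\cap g\bN_\cO$. Cautis and Williams \cite{CW} give $\cR$ its natural derived structure and prove that
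$$
\cC=\Coh^{G_\cO\rtimes\sT}(\cR)
$$
is a rigid monoidal category under convolution. We call it the \emph{Coulomb category}. The ring $\cA=K_0(\cC)$ is the quantized $K$-theoretic Coulomb branch. We write $\cC=\bigoplus_k\cC^k$, where $\cC^k$ consists of the objects supported on $\{\val\theta(g)=-k\}$, and grade $\cA$ accordingly.

The conjecture of Hikita \cite{Hi} was quantized by Nakajima (see \cite{KTWWY}), and its $K$-theoretic version for quivers was formulated by Dumanski and Krylov \cite{DK}. That version predicts an isomorphism
\begin{equation}\label{eq:hikita}
\Car(\cA):=\cA^0\Big/\sum_{k>0}\cA^{-k}\cA^k\ \simeq\ K_\sT(X).
\end{equation}
The cohomological analogue of \eqref{eq:hikita} is the $z=0$ term of the quantum Hikita conjecture of Kamnitzer, McBreen and Proudfoot \cite{KMP}. Dinkins, Karpov and Krylov \cite{DKK} refined the quantum conjecture using quasimaps, and proved it for minuscule ADE theories and for the Jordan quiver. Since then, the preprint \cite{OAI} has established the flavor-equivariant cohomological Hikita conjecture for all quivers. Varagnolo and Vasserot \cite{VV} have constructed quantized comparison maps for quivers by microlocal methods.

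Beyond quiver gauge theories the conjecture may fail, see \cite[Section 6]{HKM}. The authors of \cite[Section 1.5]{DK} ask for a modification which covers arbitrary $(G,\bN)$, and the question of categorification is raised in \cite[Section 1.6.4]{DKK}. We address both at once.

\medskip
\noindent\textbf{Question.} \emph{Is there a statement about $\cC$ which underlies \eqref{eq:hikita} and holds for all gauge groups?}

\subsection{The categorical Hikita theorem}

Our answer is to take the Cartan subquotient \emph{before} passing to $K$-theory.

\begin{definition}
For $d\geqslant0$, let $\cI_d\subset\cC^0$ be the thick subcategory generated by the objects $F*F'$ with $F\in\cC^{-k}$, $F'\in\cC^k$ and $k>d$. It is a two-sided ideal of $\cC^0$. Put $\cI=\cI_0$. The \emph{Cartan subquotient} $\Car(\cC)$ is the idempotent completion of the Verdier quotient $\cC^0/\cI$.
\end{definition}

Let $\one$ be the unit of $\cC$. Decompose a representation of $G\times\sT$ into $\C^\times_q$-weight spaces, $V=\bigoplus_wV_w$. Its \emph{Wilson line} is
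$$
\sW(V)=\bigoplus_wV_w\otimes\one[2w]\in\cC^0 .
$$

\begin{maintheorem}[Section \ref{sec:hikita}]\label{thm:main}
Suppose that the theory is free. There is an exact monoidal functor
$$
\Phi\colon\Car(\cC)\longrightarrow D^b\Coh^\sT(X),\qquad \Phi(\sW(V))=\cV,
$$
with the following properties.
\begin{enumerate}
\item[(1)] The Wilson lines generate $\Car(\cC)$ as a thick subcategory, and $\Phi$ is conservative. Thus $F\in\cC^0$ lies in $\cI$ if and only if $\Phi(F)=0$.
\item[(2)] Let $s$ be a semi-invariant which is a $\sT$-eigenvector. Let $X_s\subset X$ be the locus $s\neq0$, and let $J_\infty X_s$ be its arc space. In the localization $\Car(\cC)[s^{-1}]$ we have, compatibly with composition,
$$
\Hom^*(\sW(V),\sW(V'))\simeq\Gamma(J_\infty X_s,\cV^*\otimes\cV')^\sT .
$$
Here $k$-th Taylor coefficients have degree $-2k$, and $\Phi$ is the restriction to constant arcs.
\item[(3)] The functor $\Phi$ induces an equivalence on homotopy $K$-theory. In particular, there is a ring isomorphism
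$$
KH_0(\Car(\cC))\simeq K_\sT(X).
$$
\end{enumerate}
\end{maintheorem}

By (2), the morphisms of degree zero recover the coordinate rings of the affine open sets $X_s$. So $\cC$, with its Wilson lines, determines the variety $X$ and not only its $K$-theory. To our knowledge this is new also for quivers. Passing to Grothendieck rings gives the comparison map of \eqref{eq:hikita} for all gauge groups.

\begin{corollary}\label{cor:map}
For every free theory, the Kirwan map $R(G\times\sT)\to K_\sT(X)$ extends to a ring homomorphism $\Car(\cA)\to K_\sT(X)$. It is the natural map $\Car(K_0(\cC))\to KH_0(\Car(\cC))$.
\end{corollary}

\begin{warning}
The functor $\Phi$ is usually not an equivalence, since it forgets the morphisms of negative degree in (2). We also do not claim that the map of Corollary~\ref{cor:map} is bijective. For instance, $\cI$ contains direct summands of convolution products, and their classes need not be sums of products.
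\end{warning}

\subsection{Approach}

We attach to each $F\in\cC$ a closed subset $\supp F\subset\sJ$, see Definition~\ref{def:supp}. Call a subset of $\sJ$ a \emph{cylinder} if it is cut out of $\sJ$ by finitely many equations and is stable under $G_\cO\rtimes\sT$ and under the scaling of $\bN^*_\cO$. The next two theorems hold for all $(G,\bN,\theta)$, free or not.

\begin{maintheorem}[Section \ref{ssec:ideals}]\label{thm:ideals}
The supports of objects of $\cC$ are exactly the cylinders. An object $F'$ lies in the thick two-sided ideal generated by $F$ if and only if
$$
\supp F'\subset G_\cK\cdot\supp F .
$$
\end{maintheorem}

Every thick ideal is a directed union of principal ones, so this classifies the thick ideals of $\cC$. To describe the subcategories $\cI_d$, define the \emph{length} of an arc $x$ by
$$
\ell(x)=\sup\{\val\theta(g)\mid g\in G_\cK,\ g^{-1}x\in\bM_\cO\}\in\mathbb Z_{\geqslant0}\cup\{\infty\}.
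$$

\begin{maintheorem}[Section \ref{ssec:length}]\label{thm:length}
An object $F\in\cC^0$ lies in $\cI_d$ if and only if $\ell(x)>d$ for all $x\in\supp F$.
\end{maintheorem}

For a free theory, $\ell(x)$ is the length of $x$ as the germ of a quasimap to $X$, in the sense of \cite[Section 7.1]{CKM}. It vanishes exactly when $x$ is an arc in $X$. This is how the Higgs branch enters Theorem~\ref{thm:main}.

The proofs have three steps. First, rigidity shows that every ideal is generated by objects supported over the base point of $\Gr$, and such objects are governed by commutative algebra. Second, for a free theory every object of $\cC^0$ is built from these objects and from $\cI$. Third, after shifting degrees by twice the loop weight, Wilson lines have no morphisms of positive degree. The functor $\Phi$ is the resulting truncation.

Our supports are a version of the singular supports of Arinkin and Gaitsgory \cite{AG}. Their behavior under convolution in finite type was studied in \cite{BNP}. Theorem~\ref{thm:ideals} is modeled on the thick subcategory theorems of Hopkins, Neeman and Thomason and on their extensions \cite{BIK,St,NVY}. The endomorphisms of $\one$ were identified with a BRST reduction of $\C[\bM_\cO]$ by Niu \cite{Ni}; we reprove the parts of this computation that we need. A related use of the Koszul dual side of $\cR$, in cohomology, appears in \cite{BT}.

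\subsection{Further directions}

We do not prove the quantum Hikita conjecture. Theorem~\ref{thm:main} lifts the $K$-theoretic form of its $z=0$ term. A graded trace, taken modulo Novikov monomials of $\theta$-degree greater than $d$, vanishes on $\cA^{-k}\cA^k$ for $k>d$. So Theorem~\ref{thm:length} describes the categorical counterparts of the higher truncations, and it would be interesting to extract the capped vertex from the categories $\cC^0/\cI_d$.

\section{The Coulomb category and supports}

\subsection{Conventions}

Categories are $\C$-linear $\infty$-categories, and $\Coh$ denotes the stable category of bounded complexes with coherent cohomology. We write $\langle\,\cdot\,\rangle$ for the thick subcategory generated by a class of objects.

Suppose that a graded commutative ring acts on a stable category by natural transformations. Its elements are always taken to be homogeneous. For a sequence $b=(b_1,\dots,b_r)$, let $F\kz b$ be the iterated cone of the $b_i$ on $F$. Each $b_i$ acts nilpotently on $F\kz b$. If each $b_i$ acts nilpotently on $F$, then $F\in\langle F\kz b\rangle$.

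Subsets of schemes are sets of $\C$-points, and $\mathsf Z(b)\subset\bM_\cO$ denotes the zero set of $b$. The following lemma justifies working with $\C$-points.

\begin{lemma}\label{lem:null}
Let $\Lambda$ be a countably generated commutative $\C$-algebra, and let $S$ be the zero set of an ideal $\mathfrak a\subset\Lambda$.
\begin{enumerate}
\item[(a)] A function vanishing on $S$ has a power in $\mathfrak a$.
\item[(b)] If $S$ is covered by countably many closed sets, each defined by finitely many equations, then finitely many of them cover $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the data are defined over a countable subfield $k$. Every residue field of the $k$-form of $\Lambda$ embeds in $\C$ over $k$, so the hypotheses hold for all prime ideals of this $k$-form. This gives (a). Part (b) follows from the compactness of the constructible topology.
\end{proof}

\subsection{The Coulomb category}

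Set $\hG=G_\cO\rtimes\sT$. We give $\Gr=G_\cK/G_\cO$ its full, possibly nonreduced, ind-scheme structure, and denote its base point by $e$. Let
$$
\cT=G_\cK\times^{G_\cO}\bN_\cO,\qquad \bP=\bN_\cK/\bN_\cO .
$$
Then $\cR$ is the derived zero locus of the natural map $\rho\colon\cT\to\bP$. For $U\to\Gr$, we denote the base change by $\cR_U$.

The letter $Z$ will always denote a $\hG$-stable projective subscheme of $\Gr$. Choose $a$ such that $t^a\bN_\cO\subset g\bN_\cO\subset t^{-a}\bN_\cO$ over $Z$. Let $\cR_{Z,a}$ be the derived zero locus of
$$
\rho\colon\cT_Z/t^a\bN_\cO\longrightarrow \bP_a:=t^{-a}\bN_\cO/\bN_\cO .
$$
It has finite type, and $\hG$ acts on it through a finite-dimensional quotient $H$. We have filtered colimits, along closed pushforwards and smooth pullbacks,
$$
\cC=\varinjlim\Coh^H(\cR_{Z,a}),\qquad \cD:=\Coh(\cR)=\varinjlim\Coh(\cR_{Z,a}).
$$
So any finite collection of objects, morphisms and relations is defined at some \emph{finite level} $(Z,a,H)$. We write $F\mapsto\ol F$ for the forgetful functor $\cC\to\cD$.

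Put $Y=\bN_\cO/\hG$ and $Y'=\bN_\cK/(G_\cK\rtimes\sT)$, so that $\cR/\hG=Y\times_{Y'}Y$.

\begin{theorem}[{\cite[Theorem 1.2 and Section 5]{CW}}]
Convolution makes $\cC$ a monoidal stable $\infty$-category in which every object has left and right duals. The unit is the structure sheaf of $\bN_\cO\subset\cR_e$.
\end{theorem}

In \cite{CW} the torus $\mathsf F$ consists of the scalars. A larger $\mathsf F$ acts on all the convolution diagrams, and duals of equivariant objects are equivariant, so the statement is unchanged.

We have $\cR=\bN_\cO\times_{Y'}Y$, and $\cR_e=\bN_\cO\times_{\bN_\cK}\bN_\cO$ gives a subgroupoid $\cR_e/\hG$ of $\cR/\hG$. Base change in the convolution diagrams gives the following facts.
\begin{enumerate}
\item[(C1)] The category $\cD$ carries commuting actions of $\Coh(\cR_e)$ on the left and of $\cC$ on the right, and $\ol{F*E}=\ol F*E$.
\item[(C2)] The pushforward $\cP:=\Coh^{\hG}(\cR_e)\to\cC$ is monoidal. For a finite-dimensional representation $V$ of $\hG$, write $V$ also for $V\otimes\one$. Then $V*F=V\otimes F$, while $F*V$ is the tensor product of $F$ with the vector bundle on $\Gr$ associated with $V$.
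\item[(C3)] For $P\in\cP$, the functor $-*P$ is defined on each $\Coh(\cR_Z)$ and is local on $Z$. Call $(U,g)$ a \emph{chart} if $U\subset Z$ is an affine open set and $g\colon U\to G_\cK$ is a lift. Over a chart, $-*P$ is the action of $\ol P\in\Coh(\cR_e)$ through the projection $g^{-1}\colon\cR_U\to\bN_\cO$.
\end{enumerate}

Let $\cW\subset\cC^0$ be the full monoidal subcategory of objects supported set-theoretically over $e$. It is the category of equivariant coherent complexes on the formal completion of $\cR$ along $\cR_e$, see \cite[Sections 6, 7]{GR}. In particular, each of its objects is pushed forward from an infinitesimal neighborhood of $e$.

By d\'evissage, $\cW$ is generated by equivariant coherent sheaves on the affine spaces $\bN_\cO/t^a\bN_\cO$, hence by representations of $\hG$. These are iterated extensions of representations of $G\times\sT$. So $\cW$ is the thick subcategory generated by the Wilson lines.

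\subsection{Cohomological operators}

Suppose that $\mathcal Y$ is the derived zero locus of a map from a smooth $U$-scheme to a vector space. Each vector $v$ defines a natural transformation $\mathrm{id}\to[2]$ of $\Coh(\mathcal Y)$, the Gulliksen--Eisenbud operator. It is the contraction of the relative Atiyah class with the image of $v$ in $H^1(T_{\mathcal Y/U})$, and so depends only on this image. These operators commute with closed pushforwards and smooth pullbacks which respect the defining maps. See \cite[Sections 2 and 5]{AG}.

The residue pairing identifies the dual of $\bP$ with $\bN_\cO^*\,dt$. Koszul duality therefore gives
$$
\Coh(\cR_e)\simeq\Perf(B),\qquad B=\C[\bN_\cO]\otimes\Sym(\bP[-2])=\C[\bM_\cO].
$$
Convolution corresponds to $\otimes_B$, because $\bN_\cK\simeq\bN_\cO\times\bP$. Likewise, $\cP$ is the category of $\hG$-equivariant perfect $B$-modules. The splitting of $\bN_\cK$ is not $G_\cO$-equivariant, so we use the latter equivalence only as an equivalence of categories. By (C1), the ring $B$ acts on $\cD$.

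For a chart $(U,g)$, let $B_U$ be the coordinate ring of
$$
\mathfrak M_U=\{(u,x)\in U\times\bM_\cO\mid g(u)^{-1}x\in\bM_\cO\}.
$$

\begin{lemma}\label{lem:operators}
The ring $B_U$ acts on $\Coh(\cR_U)$. An element $b\in B$ acts on the left as the function $b(x)$. It acts on the right, up to sign, as $b(g^{-1}x)$.
\end{lemma}

\begin{proof}
The tangent complex of $\cR_U$ over $U$ is $[\bN_\cO\oplus g\bN_\cO\to\bN_\cK]$. Its $H^1$ is $\bN_\cK/(\bN_\cO+g\bN_\cO)$. The symmetric algebra of this module over the classical coordinate ring of $\cR_U$ is $B_U$. The left and right operators come from the presentations of $\cR_U$ as a zero locus in $\bN_\cK/\bN_\cO$ and in $\bN_\cK/g\bN_\cO$, respectively. Both spaces map to $H^1$ by the natural projection, up to sign.
\end{proof}

\subsection{Endomorphisms of the unit}\label{ssec:unit}

The \emph{sheared degree} of a class of cohomological degree $j$ and $\C_q^\times$-weight $w$ is $j+2w$. Write an element of $\bM_\cO$ as $x=(n,p\,dt)$. The $k$-th Taylor coefficients of $n$ and of $p$ have $(j,w)=(0,-k)$ and $(2,-k-1)$, so both have sheared degree $-2k$. The part of $B$ of sheared degree zero is $\C[\bM]$, the ring of functions of $x(0)$.

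Choose a basis $\xi_1,\xi_2,\dots$ of $t^{-1}\mathfrak g[t^{-1}]$ consisting of $\C^\times_q$-eigenvectors. The exponential map identifies the formal neighborhood of $e$ with the union over $j$ of the formal neighborhoods of zero in $\operatorname{Span}(\xi_1,\dots,\xi_j)$. Let $\cR_{(j)}$ be the part of $\cR$ over the $j$-th of these, and let $y_1,\dots,y_j$ be the coordinates. The functions
$$
\mu_j(x)=\Res\langle p,\xi_jn\rangle\,dt
$$
are the Taylor coefficients of $\mu(x)$.

\begin{proposition}[compare \cite{Ni}]\label{prop:unit}
Let $E^*=\End^*_\cD(\ol\one)$.
\begin{enumerate}
\item[(a)] The map $B\to E^*$ kills all $\mu_j$.
\item[(b)] The algebra $E^*$ lies in sheared degrees $\leqslant0$, and its part of sheared degree zero is $\C[\mu^{-1}(0)]$.
\item[(c)] Let $s\in\C[\bM]$. If $\mu$ is smooth at every point of $\mu^{-1}(0)$ where $s\neq0$, then $E^*[s^{-1}]=\C[\sJ][s^{-1}]$.
\end{enumerate}
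\end{proposition}

\begin{proof}
Let $E_j$ be the endomorphism complex of $\ol\one$ on $\cR_{(j)}$. Then $E_0=B$ and $E^*=\varinjlim H^*(E_j)$. The embedding $\iota\colon\cR_{(j-1)}\to\cR_{(j)}$ is the derived zero locus of $y_j$. So there is a triangle
$$
\iota^*\iota_*\ol\one\longrightarrow\ol\one\xrightarrow{\ \eta\ }\ol\one[2],
$$
where $\eta$ is the cohomological operator of the equation $y_j=0$.

This operator commutes with pushforward, so we may compute it over the $y_j$-axis. There $\cR_e$ is cut out by $y_j$ and by $\rho=\exp(y_j\xi_j)n\bmod\bN_\cO$. The derivative of these equations along $y_j$ is $(1,\xi_jn)$, and it vanishes in $H^1$ of the tangent complex. Hence $\eta=-\mu_j$. Applying $\Hom(-,\ol\one)$, we obtain
$$
E_j\simeq\cone\bigl(\mu_j\colon E_{j-1}[-2]\to E_{j-1}\bigr).
$$

Part (a) follows. If $\xi_j\in t^{-k-1}\mathfrak g$, then $\mu_j$ has sheared degree $-2k$, and the long exact sequences give (b) by induction. For (c), part (a) allows us to localize to an affine neighborhood of $\mu^{-1}(0)\cap\{s\ne0\}$ on which $\mu$ is smooth. The induced maps of jet schemes are smooth, so the $\mu_j$ form a regular sequence there.
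\end{proof}

\subsection{Supports}

\begin{definition}\label{def:supp}
The \emph{support} of $F\in\cD$ is the zero set in $\bM_\cO$ of the kernel of $B\to\End^*(F)$. For $F\in\cC$, we put $\supp F=\supp\ol F$.
\end{definition}

By Lemma~\ref{lem:null}, an element of $B$ vanishes on $\supp F$ if and only if it acts nilpotently on $\ol F$. The objects whose support lies in a given set form a thick subcategory. For $F\in\cC$, the support is stable under $\hG$ and under the scaling of $\bN^*_\cO$. By (C1) and (C2),
\begin{equation}\label{eq:monotone}
\supp(V*F)\subset\supp F,\qquad \supp(F*E)\subset\supp F .
\end{equation}
In particular $\supp F\subset\supp\one\subset\sJ$, by Proposition~\ref{prop:unit}(a). The next lemma bounds supports from below.

\begin{lemma}\label{lem:lower}
Let $(U,g)$ be a chart, and let $U'\subset U$ be a smooth closed subvariety contained in one $G_\cO$-orbit. Let $L$ be the classical part of $\cR_{U'}$. Let $(u,x)\in\mathfrak M_U$ with $u\in U'$ and $x\in\sJ$. Suppose that $b_1,\dots,b_r\in B_U$ vanish at $(u,x)$, and that $f\in B_U$ acts nilpotently on $\cO_L\kz b$. Then $f(u,x)=0$.
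\end{lemma}

\begin{proof}
The nilpotence holds at some finite level $a$. Write $x=(n,p\,dt)$, and let $\kappa$ be the skyscraper sheaf at the point $z=(u,n)$ of $\cR_{U,a}$. At this level $L$ is a vector bundle over $U'$, so it is smooth and affine. Hence $\kappa\in\langle\cO_L\rangle$, and $f$ acts nilpotently on $\kappa\kz b$.

The image of $d_z\rho$ in $\bP_a$ consists of vectors $\xi n+n'$ with $\xi\in\mathfrak g_\cK$ and $n'\in g(u)\bN_\cO$. The covector $p\,dt$ kills $\xi n$ because $\mu(x)=0$. It kills $n'$ because $g(u)^{-1}x\in\bM_\cO$. So it defines a point of $\operatorname{Spec}\Lambda$, where $\Lambda=\Sym(\operatorname{coker}d_z\rho)$.

Embed a neighborhood of $z$ in $\cT_U/t^a\bN_\cO$ as a closed subscheme of a smooth variety with the same tangent space at $z$. Extend $\rho$, and push $\kappa$ forward to the derived zero locus of the extension. This zero locus is quasi-smooth. By the Tate resolution, $\End^*(\kappa)$ computed on it is a free $\Lambda$-module of finite nonzero rank.

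By the long exact sequences and Nakayama's lemma, the support of the $\Lambda$-module $\Hom^*(\kappa,\kappa\kz b)$ is the zero set of $b$. This set contains $p\,dt$, and $f$ vanishes on it.
\end{proof}

For a dominant coweight $\lambda$, let $F_\lambda\in\cC$ be the structure sheaf of the closure of the classical part of $\cR_{\Gr^\lambda}$. For a finite-dimensional graded $\hG$-submodule $\Sigma\subset B$, let $\sK_\Sigma\in\cP$ be its Koszul complex. If $b$ is a basis of $\Sigma$, then $\ol\sK_\Sigma=\ol\one\kz b$.

\begin{proposition}\label{prop:bounds}\leavevmode
\begin{enumerate}
\item[(a)] For any finite sequence $b$ in $B$, we have $\supp(\ol\one\kz b)=\sJ\cap\mathsf Z(b)$.
\item[(b)] If $F\in\cC$ is defined over $Z$, then $\supp(F*\sK_\Sigma)\subset\bigcup_{g\in Z}g\,\mathsf Z(\Sigma)$.
\item[(c)] For $g\in\Gr^\lambda$, we have $\supp(F_\lambda*\sK_\Sigma)\supset\sJ\cap g\,\mathsf Z(\Sigma)$.
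\end{enumerate}
\end{proposition}

\begin{proof}
An element acting nilpotently on an object of $\cD$ does so over some $Z$, and hence over every chart of $Z$. So the inclusion $\supset$ in (a) is Lemma~\ref{lem:lower} with $U'=\{e\}$. The other inclusion is clear.

Let $b$ be a basis of $\Sigma$. By (C3) and Lemma~\ref{lem:operators}, the restriction of $\ol F*\sK_\Sigma$ to a chart is $\ol F|_U\kz b(g^{-1}x)$. Part (c) is now Lemma~\ref{lem:lower}, applied to a chart which meets $\ol{\Gr^\lambda}$ only in $\Gr^\lambda$.

The union in (b) is closed, since $Z$ is projective and only finitely many equations are involved. Suppose that $f\in B$ vanishes on it. By Lemma~\ref{lem:null}, a power of $f$ lies in the ideal of $B_U$ generated by $b(g^{-1}x)$. So $f$ acts nilpotently over each chart. By Mayer--Vietoris for a finite cover, it acts nilpotently over $Z$.
\end{proof}

\section{Proofs of Theorems \ref{thm:ideals} and \ref{thm:length}}

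\subsection{Reduction to the base point}

The first lemma allows us to forget equivariance. In this section, $V$ and $V'$ run over the finite-dimensional representations of $\hG$.

\begin{lemma}\label{lem:descent}
Let $F,E\in\cC$. If $\ol F\in\langle\ol E\rangle$, then $F\in\langle V*E\rangle_V$.
\end{lemma}

\begin{proof}
The hypothesis holds at some finite level $(Z,a,H)$. Apply the right adjoint of the forgetful functor. We find that $\C[H]\otimes F\in\langle\C[H]\otimes E\rangle$ in the ind-completion of $\Coh^H(\cR_{Z,a})$.

A linear algebraic group in characteristic zero has finite cohomological dimension. So the trivial representation has a finite resolution by summands of direct sums of copies of $\C[H]$. It follows that $F$ lies in the localizing subcategory generated by the objects $V\otimes E$. Since $F$ is compact, it lies in the thick subcategory they generate.
\end{proof}

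\begin{lemma}\label{lem:factor}
Let $W\in\cW$ and $E\in\cC$. Every morphism $W\to E$ factors through an object of $\cW\cap\langle V*E*V'\rangle_{V,V'}$.
\end{lemma}

\begin{proof}
Choose $Z$ over which the morphism is defined. We may assume that $W$ is pushed forward from an infinitesimal neighborhood $Z'\subset Z$ of $e$. Since $Z$ has an equivariant ample line bundle, $Z'$ is the zero scheme of an invariant section of an equivariant vector bundle $\mathcal G$. Consider the Koszul complex
$$
Q=[\cO_Z\to\mathcal G\to\textstyle\bigwedge^2\mathcal G\to\cdots]
$$
and its projection to $\cO_Z$. The differentials vanish on $Z'$, so $Q\otimes W\to W$ has a section. Hence $W\to E$ factors through $Q\otimes E$, which lies in $\cW$.

The preimage of $Z$ in $G_\cK$ is an affine scheme. Therefore a quasi-coherent complex on $Z$ is zero if it is right orthogonal to all bundles associated with the representations $V'$. So these bundles generate $\Perf(Z)$. By (C2), we get $\ol{Q\otimes E}\in\langle\ol{E*V'}\rangle$ for some $V'$, and Lemma~\ref{lem:descent} applies.
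\end{proof}

\begin{lemma}\label{lem:koszul}
For every $I\in\cW$ there is a finite sequence $b$ in $B$ with $\langle\ol I\rangle=\langle\ol\one\kz b\rangle$.
\end{lemma}

\begin{proof}
The object $\ol I$ is defined on some $\cR_{(j)}$. The coordinates $y=(y_1,\dots,y_j)$ act nilpotently on it, so $\langle\ol I\rangle=\langle\ol I\kz y\rangle$. The derived zero locus of $y$ is $\cR_e$. Thus $\ol I\kz y$ is the pushforward of an object $P\in\Coh(\cR_e)=\Perf(B)$.

The module $P$ is induced from a polynomial subalgebra in finitely many variables. Over a noetherian graded commutative ring, regarded as a dg algebra with zero differential, two perfect modules with the same support generate the same thick subcategory \cite[Theorems 6.1 and 8.1]{BIK}. So $\langle P\rangle=\langle B\kz b\rangle$, where $b$ generates the annihilator of $H^*(P)$.
\end{proof}

\subsection{One-sided ideals}

For $F\in\cC$, let $(F)$ be the thick subcategory generated by all $V*F*E$ with $E\in\cC$.

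\begin{proposition}\label{prop:right}
For every $F\in\cC$, the set $\supp F$ is a cylinder, and
$$
(F)=\{F'\in\cC\mid\supp F'\subset\supp F\}.
$$
\end{proposition}

\begin{proof}
The inclusion $\subset$ follows from \eqref{eq:monotone}. By Lemma~\ref{lem:factor}, the coevaluation $\one\to F*F^\vee$ factors through an object $I\in\cW\cap(F)$. The composition
$$
F\longrightarrow I*F\longrightarrow F*F^\vee*F\longrightarrow F
$$
is the identity, so $\supp F\subset\supp I$. As $I\in(F)$, the two supports are equal. Choose $b$ as in Lemma~\ref{lem:koszul}. Proposition~\ref{prop:bounds}(a) gives $\supp F=\sJ\cap\mathsf Z(b)$, so $\supp F$ is a cylinder.

Suppose that $\supp F'\subset\supp F$. Then each $b_i$ acts nilpotently on $\ol{F'}$, and so
$$
\ol{F'}\in\langle\ol{F'}\kz b\rangle=\langle(\ol\one\kz b)*F'\rangle=\langle\ol{I*F'}\rangle .
$$
By Lemma~\ref{lem:descent}, $F'\in(I)\subset(F)$.
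\end{proof}

\subsection{Proof of Theorem \ref{thm:ideals}}\label{ssec:ideals}

The action of $\hG$ on $B$ is locally finite. So every cylinder has the form $\sJ\cap\mathsf Z(\Sigma)=\supp\sK_\Sigma$. Together with Proposition~\ref{prop:right}, this proves the first assertion.

Given $F$, choose $\Sigma$ with $\supp F=\supp\sK_\Sigma$. Then $(F)=(\sK_\Sigma)$, so we may assume that $F=\sK_\Sigma$. The equation $\mu=0$ is $G_\cK$-invariant. Hence
$$
\sJ\cap G_\cK\cdot\mathsf Z(\Sigma)=\sJ\cap G_\cK\cdot\supp F .
$$
By Proposition~\ref{prop:bounds}(b) and \eqref{eq:monotone}, every object $E*F*E'$ is supported in this set. So is every object of the ideal generated by $F$.

Conversely, suppose that $\supp F'$ lies in this set. By Proposition~\ref{prop:bounds}(c), it is covered by the countably many cylinders $\supp(F_\lambda*F)$. By Lemma~\ref{lem:null}(b), finitely many $\lambda$ suffice. Proposition~\ref{prop:right} now gives $F'\in(\bigoplus_\lambda F_\lambda*F)$. \qed

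\subsection{Proof of Theorem \ref{thm:length}}\label{ssec:length}

Apply Proposition~\ref{prop:bounds} with $\Sigma=0$, so that $\sK_\Sigma=\one$. By part (b), we have $\ell\geqslant k$ on the support of any object of $\cC^{-k}$. By \eqref{eq:monotone}, $\ell>d$ on the support of any object of $\cI_d$.

Conversely, suppose that $F\in\cC^0$ and that $\ell>d$ on $\supp F$. By part (c), this set is covered by the cylinders $\supp F_\lambda$ with $\langle\theta,\lambda\rangle>d$, and hence by finitely many of them. By Proposition~\ref{prop:right}, $F$ lies in the thick subcategory generated by the objects $V*F_\lambda*E$ for these $\lambda$. The degree zero components of these objects belong to $\cI_d$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:hikita}

In this section the theory is free. Then $\mu$ is smooth along $\mu^{-1}(0)^{\mathrm{ss}}$, and $\mu^{-1}(0)^{\mathrm{ss}}\to X$ is a $G$-torsor.

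\subsection{Lengths of arcs}

\begin{lemma}\label{lem:valuative}
For $x\in\sJ$, the length $\ell(x)$ is the infimum of $\val s(x)/m$ over all semi-invariants $s$, where $m$ is the weight of $s$. In particular, $\ell(x)=0$ if and only if $x(0)$ is semistable.
\end{lemma}

\begin{proof}
For $g\in G_\cK$ we have
\begin{equation}\label{eq:val}
\val s(x)=m\val\theta(g)+\val s(g^{-1}x).
\end{equation}
This shows that $\ell(x)$ is at most the infimum.

Suppose that $x$ is semistable as a $\cK$-point. Since $X$ is proper over the affine quotient, the resulting $\cK$-point of $X$ extends to an $\cO$-point. This lifts to an arc $x'$ with $x'(0)$ semistable, and $x=gx'$ for some $g\in G_\cK$. Taking $s$ with $s(x'(0))\neq0$ in \eqref{eq:val} gives equality, and shows that the infimum is attained.

Suppose that $x$ is unstable as a $\cK$-point. Apply Kempf's rationality theorem \cite{Ke} over the perfect field $\cK$. It gives $h\in G_\cK$ and a cocharacter $\nu$ of $G$ with $\langle\theta,\nu\rangle<0$, such that $h^{-1}x$ has only nonnegative $\nu$-weights. This condition is preserved by the parabolic subgroup of $\nu$. By the Iwasawa decomposition, we may therefore take $h\in G_\cO$.

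Then $g=h\nu(t)^{-1}$ satisfies $g^{-1}x\in\bM_\cO$ and $\val\theta(g)>0$. The arc $g^{-1}x$ is again unstable over $\cK$. Iterating, we get $\ell(x)=\infty$.
\end{proof}

The points of $\bM\kz_\theta G$ whose fiber is a single free orbit form a $\sT$-stable open set containing $X$. So we can fix semi-invariants $s_1,\dots,s_r$, all $\sT$-eigenvectors, with two properties. They have no common zero on $X$, and each open set $\{s_i\ne0\}\subset\bM$ is a $G$-torsor over its affine quotient.

\begin{lemma}\label{lem:separated}
Let $x\in\bM_\cO$ and $g\in G_\cK$. If $s_i(x(0))\neq0$, $g^{-1}x\in\bM_\cO$ and $\val\theta(g)=0$, then $g\in G_\cO$.
\end{lemma}

\begin{proof}
By \eqref{eq:val}, both $x$ and $g^{-1}x$ are $\cO$-points of the torsor $\{s_i\neq0\}$. They have the same image in the quotient, so they differ by an element of $G_\cO$. This element is $g$, because the action is free.
\end{proof}

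A semi-invariant $s$ which is a $\sT$-eigenvector spans a one-dimensional representation $\chi\subset\C[\bM]\subset B$ of $\hG$. It defines a morphism $s\colon\sW(\chi)\to\one$. Put
$$
\sK=\cone(s_1)*\dots*\cone(s_r).
$$
The support of $\sK$ consists of the arcs with $x(0)$ unstable. Theorem~\ref{thm:length} and Lemma~\ref{lem:valuative} give
\begin{equation}\label{eq:I}
\cI=\{F\in\cC^0\mid x(0)\text{ is unstable for all }x\in\supp F\},\qquad \sK\in\cI .
\end{equation}

\subsection{Reduction to Wilson lines}

\begin{proposition}\label{prop:wilson}
The monoidal functor $\cW/(\cW\cap\cI)\to\cC^0/\cI$ is an equivalence after idempotent completion.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:factor}, every morphism from an object of $\cW$ to an object of $\cI$ factors through $\cW\cap\cI$. By Verdier's criterion, the functor is fully faithful. It remains to show that $\cW$ and $\cI$ generate $\cC^0$.

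Let $F\in\cC^0$ be defined over $Z$, where $e\in Z$ and $\val\theta=0$ on $Z$. Choose an equivariant ample line bundle $\mathcal L$ on $Z$, and a $\hG$-stable space of its sections whose common zero set is $\{e\}$. Let $\sigma_1,\dots,\sigma_l$ be a basis of this space. By Lemma~\ref{lem:separated}, each product $\sigma_js_i$ vanishes at all points of $\mathfrak M_U$, for every chart. So it acts nilpotently on $\ol F$, up to twists by $\mathcal L$.

Let $\mathcal S\subset\Coh(\cR_Z)$ be the thick subcategory generated by the twists of $\ol F\kz(\sigma_1,\dots,\sigma_l)$ and of $\ol F\kz(s_1,\dots,s_r)$ by powers of $\mathcal L$. We show by descending induction that
$$
F_{j,i}=\ol F\kz(\sigma_1,\dots,\sigma_j,s_1,\dots,s_i)
$$
lies in $\mathcal S$. This is clear if $j=l$ or $i=r$. Otherwise, $\sigma_{j+1}s_{i+1}$ acts nilpotently on $F_{j,i}$. So $F_{j,i}$ is generated by the twists of the cone of this product. By the octahedral axiom, it is generated by the twists of $F_{j+1,i}$ and $F_{j,i+1}$.

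Thus $\ol F\in\mathcal S$. The first family of generators of $\mathcal S$ comes from equivariant Koszul complexes lying in $\cW$. The second comes from the objects $\sK*(\mathcal L^k\otimes F)\in\cI$. Lemma~\ref{lem:descent} now gives $F\in\langle\cW,\cI\rangle$.
\end{proof}

\subsection{Morphisms between Wilson lines}

Let $G_1=\ker(G_\cO\to G)$. Let $R$ be the algebra of $G_1$-equivariant self-extensions of $\one$, graded by sheared degree. Since $G\times\sT$ is reductive, the shifts in the definition of $\sW$ give
\begin{equation}\label{eq:hom}
\Hom^j_\cC(\sW(V),\sW(V'))=(V^*\otimes V'\otimes R^j)^{G\times\sT}.
\end{equation}

\begin{proposition}\label{prop:connective}
We have $R^j=0$ for $j>0$, and $R^0=\C[\mu^{-1}(0)]$. For a semi-invariant $s$ there is an isomorphism of graded algebras
$$
R[s^{-1}]\simeq\C\bigl[\mu^{-1}(0)_s\times_{X_s}J_\infty X_s\bigr].
$$
\end{proposition}

\begin{proof}
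Consider the spectral sequence $H^i(G_1,E^*)\Rightarrow R$. The group $H^i(G_1,E^*)$ is a subquotient of $\bigwedge^i(t\mathfrak g_\cO)^*\otimes E^*$, where we take the continuous dual. The loop weights of $(t\mathfrak g_\cO)^*$ are at most $-1$. By Proposition~\ref{prop:unit}(b), the $i$-th column therefore lies in sheared degrees $\leqslant-i$.

In sheared degree zero only $\C[\mu^{-1}(0)]$ remains, on which $G_1$ acts trivially. No differential enters or leaves this term. This proves the first two claims.

Each sheared degree meets only finitely many columns, and $s$ has sheared degree zero. So we may invert $s$ in the spectral sequence. By Proposition~\ref{prop:unit}(c), $E^*[s^{-1}]$ is the coordinate ring of the arc space of $\mu^{-1}(0)_s$. This arc space is a $G_1$-torsor over the affine scheme $\mu^{-1}(0)_s\times_{X_s}J_\infty X_s$. The torsor is trivial because $G_1$ is pro-unipotent. So only the column $i=0$ survives, and the edge homomorphism is the required isomorphism.
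\end{proof}

\subsection{The functor \texorpdfstring{$\Phi$}{Phi}}

Let $\cH\subset\cW$ be the full additive monoidal subcategory of Wilson lines, and let $h\cH$ be its homotopy category. By \eqref{eq:hom} and Proposition~\ref{prop:connective}, $h\cH$ is the category of $G\times\sT$-equivariant bundles of the form $V\otimes\cO_{\mu^{-1}(0)}$.

Under this identification, convolution is the tensor product. Indeed, the same spectral sequence with $B$ in place of $E^*$ computes the morphisms between Wilson lines in $\cP$. In degree zero they are the equivariant maps of the bundles $V\otimes\cO_\bM$. They inject into the morphisms of $\Perf(B)$, where convolution is $\otimes_B$. They also surject onto the morphisms of $h\cH$, and $\cP\to\cC$ is monoidal by (C2).

Restricting to the semistable locus, we obtain an additive monoidal functor
$$
\cH\longrightarrow h\cH\longrightarrow\operatorname{Vect}^\sT(X)\subset D^b\Coh^\sT(X).
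$$
The subcategory $\cH$ generates $\cW$ and has no morphisms of positive degree. Hence $\cW$ is the free idempotent complete stable category on the additive $\infty$-category $\cH$ \cite{So}. This free construction respects monoidal structures, by Day convolution; compare \cite{Ao}. So our functor extends to an exact monoidal functor
$$
\Phi\colon\cW\longrightarrow D^b\Coh^\sT(X).
$$

Let $s\colon\sW(\chi)\to\one$ be given by a semi-invariant as above. It acts on $\cC$ by left convolution. Since $h\cH$ is symmetric monoidal, these actions commute with each other and with convolution by Wilson lines. We claim that
\begin{equation}\label{eq:nil}
s\text{ acts nilpotently on }F\iff\supp F\subset\mathsf Z(s).
\end{equation}
The direct implication is clear. For the converse, Lemma~\ref{lem:descent} shows that $F$ is generated by the objects $\sW(V)*\cone(s)*F$, and $s$ acts nilpotently on these.

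By \eqref{eq:I} and \eqref{eq:nil}, every $s_i$ acts nilpotently on every $W\in\cW\cap\cI$, and hence on $\Phi(W)$. The $s_i$ have no common zero on $X$, so $\Phi(W)=0$. By Proposition~\ref{prop:wilson}, $\Phi$ descends to a monoidal functor on $\Car(\cC)$, and this category is generated by the Wilson lines.

\subsection{Localization and \texorpdfstring{$K$}{K}-theory}

Let $\cE$ be one of our categories. Denote by $\cE[s^{-1}]$ the idempotent completion of its quotient by the objects on which $s$ acts nilpotently. The ind-object $\varinjlim_k\sW(\chi)^{-k}*F'$ is right orthogonal to these objects. It differs from $F'$ by a colimit of cones of powers of $s$. Therefore
\begin{equation}\label{eq:loc}
\Hom^*_{\cE[s^{-1}]}(F,F')=\varinjlim_k\Hom^*_\cE(\sW(\chi)^k*F,F').
\end{equation}

\begin{proof}[Proof of part (2)]
By \eqref{eq:I}, \eqref{eq:nil} and Proposition~\ref{prop:wilson}, we have $\Car(\cC)[s^{-1}]=\cW[s^{-1}]$. The formula now follows from \eqref{eq:hom}, \eqref{eq:loc} and Proposition~\ref{prop:connective}. By construction, $\Phi$ is the projection to degree zero, which is the restriction to constant arcs.
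\end{proof}

Let $R_V$ be the dg algebra of endomorphisms of $\sW(V)$ in $\cW[s^{-1}]$. It has no cohomology in positive degrees, and $H^0(R_V)=\End^\sT_{X_s}(\cV)$. The variety $X_s$ is affine, and every equivariant vector bundle on it is a summand of a tautological one. So the localization of $\Phi$ is the filtered colimit, over $V$, of the base change functors
\begin{equation}\label{eq:trunc}
\Perf(R_V)\longrightarrow\Perf(H^0(R_V)).
\end{equation}

\begin{proof}[Proof of part (1)]
The functors \eqref{eq:trunc} are conservative, since they preserve the top nonzero cohomology group. Suppose that $F\in\Car(\cC)$ and $\Phi(F)=0$. Then $F$ vanishes after inverting any $s_i$. By \eqref{eq:loc}, every $s_i$ acts nilpotently on $F$. So $F$ is generated by twists of $\sK*F$, which is zero by \eqref{eq:I}.
\end{proof}

\begin{proof}[Proof of part (3)]
Homotopy $K$-theory is a localizing invariant which commutes with filtered colimits. It is also truncating: it inverts the functor \eqref{eq:trunc} for any dg algebra without positive cohomology \cite[Proposition 3.14]{LT}. So $\Phi$ is a $KH$-equivalence after inverting any nonempty product $s$ of the $s_i$.

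We globalize as in \cite{TT}. Let $\cE_j\subset\cE$ consist of the objects on which $s_1,\dots,s_j$ act nilpotently. Consider the sequence
\begin{equation}\label{eq:exact}
\cE_{j+1}\longrightarrow\cE_j\longrightarrow\cE[s_{j+1}^{-1}]_j .
\end{equation}
By \eqref{eq:loc}, the quotient $\cE_j/\cE_{j+1}$ embeds fully faithfully in the last term. That term is generated by the images of the objects $F\kz(s_1,\dots,s_j)$ with $F\in\cE$. So \eqref{eq:exact} is exact up to idempotent completion.

Apply \eqref{eq:exact} to $\cW[s^{-1}]$ and to $D^b\Coh^\sT(X_s)$. By induction on $j$, the functor $\Phi$ is a $KH$-equivalence on $\cW[s^{-1}]_j$ for all $j$ and all nonempty products $s$.

Now apply \eqref{eq:exact} to $\Car(\cC)$ and to $D^b\Coh^\sT(X)$. For both, $\cE_r=0$; for the first this was shown in the proof of part (1). By descending induction on $j$, the functor $\Phi$ is a $KH$-equivalence on $\cE_0=\cE$. Finally, $KH$ agrees with $K$ for $D^b\Coh^\sT(X)$, because $X$ is smooth \cite{Th}.
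\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:map}]
The monoidal functor $\cC^0\to D^b\Coh^\sT(X)$ induces a ring homomorphism $\cA^0\to K_\sT(X)$. It kills $\cA^{-k}\cA^k$ for $k>0$. The shifts in $\sW(V)$ are even, so it sends $[V\otimes\one]$ to $[\cV]$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Let $G=\C^\times$ act on $\bN=\C^m$ with weight one, and let $\theta$ be the identity. Then $X=T^*\mathbb P^{m-1}$ and $\ell(n,p\,dt)=\val n$. The support of $F_1$ is $\{n(0)=0\}$. The ideal $\cI$ is generated by the Koszul complex of the $m$ coordinates of $n(0)$. The class of this complex is the defining relation of $K_\sT(X)$.
\end{example}

\begin{example}
Let $G=SL_2\times\C^\times$ and $\bN=\C^2\oplus(\C^2)^{\oplus m}$ with $m\geqslant2$. Let $\C^\times$ scale only the first summand, and let $\theta$ be the projection to $\C^\times$. Write a point of $\bM$ as $(u,u^*,v)$ with $v\in\C^2\otimes\C^{2m}$. It is semistable if and only if the contraction $y=\langle u,v\rangle\in\C^{2m}$ is nonzero, and then its stabilizer is trivial.

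The moment map forces $y$ to be isotropic, and $X$ is the cotangent bundle of the quadric of dimension $2m-2$. The tautological classes are polynomials in the hyperplane bundle and its inverse. They span a subring of rank $2m-1$ in $K(X)$, which has rank $2m$. So the Kirwan map is not surjective, and the two sides of \eqref{eq:hikita} cannot be compared as quotients of $R(G\times\sT)$, as is done for quivers. Theorem~\ref{thm:main} applies without change and recovers all of $K_\sT(X)$.
\end{example}

\begin{example}
Let $G=\C^\times$ act on $\bN=\C$ with weight $k\geqslant2$, and let $\theta$ be the identity. This theory is not free. We have $\ell(n,0)=\lfloor\val(n)/k\rfloor$, so some arcs of length zero start at an unstable point. By Theorem~\ref{thm:length}, the object $\cone(n(0))$ is nonzero in $\Car(\cC)$, although its support is unstable. Thus Theorem~\ref{thm:main}(1) fails for the orbifold quotient, and freeness cannot be dropped.
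\end{example}

\begin{example}
Let $(G,\bN)$ be arbitrary, and let $\pi\colon\mu^{-1}(0)\to\mathcal M_H$ be the affine quotient. The point $\pi(x(0))$ depends only on the $G_\cK$-orbit of the arc $x$. By Theorem~\ref{thm:ideals}, each $\sT$-stable closed subset $S\subset\mathcal M_H$ defines a thick two-sided ideal
$$
\{F\in\cC\mid\pi(x(0))\in S\text{ for all }x\in\supp F\},
$$
and distinct subsets define distinct ideals. At the other extreme, if $\bN=0$, then $\sJ$ is a point and $\cC$ has no proper nonzero thick ideals.
\end{example}

\end{document}
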